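\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dH}{\mathbb H}
\newcommand{\dT}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\AF}{\mathrm{AF}}
\DeclareMathOperator{\diag}{diag}
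\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Gravitational instantons and Cauchy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Li and Sun that asymptotically flat gravitational instantons exist with every positive second Betti number and every rotation angle in $(0,2\pi)$. The proof has two parts.
\begin{itemize}
\item A formula for toric Ricci-flat metrics in terms of one symmetric matrix, a diagonal matrix plus a Cauchy matrix. It reduces the theorem to finitely many rational equations.
\item An a priori bound for these equations, obtained by linear algebra. It lets us deform them to the critical point equations of a strictly convex function.
\end{itemize}
No existence, regularity or bubbling theory for harmonic maps is needed.
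\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Hawking \cite{Haw}, we use the term \emph{gravitational instanton} for an oriented Riemannian 4-manifold that is complete, Ricci-flat, and has square integrable curvature. The Euclidean Kerr metrics and the Chen--Teo metrics \cite{CT} are asymptotically flat examples. Li and Sun \cite{LS} discovered that these two families begin an infinite sequence, which lives on the manifolds
\[
X_{2k+1}=(S^2\times\R^2)\,\#\,k\CP^2\,\#\,k\overline{\CP^2},\qquad
X_{2k+2}=X_{2k+1}\,\#\,\overline{\CP^2}\qquad(k\geq0).
\]
The purpose of this paper is to give an elementary proof of their theorem.

Let $Y_\beta$ be the flat quotient of $\R^3\times\R$ by the isometry that rotates $\R^3$ through $2\pi\beta$ about the $x_3$-axis and translates $\R$ by $1$. These rotations and translations generate a 2-torus acting on $Y_\beta$. A gravitational instanton with an isometric 2-torus action is called $\AF_\beta$ if its end can be identified with the end of $Y_\beta$, equivariantly and preserving orientation, so that for some $\gamma>0$ and all $k\ge0$
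\begin{equation}\label{e:AF}
|\nabla^k(g-g_{Y_\beta})|=O(r^{-\gamma-k}).
\end{equation}
Here $r$ is the radius function of $\R^3$.

\begin{theorem}[Li--Sun {\cite[Theorem 1.1]{LS}}]\label{t:main}
Let $n\geq1$ and $0<\beta<1$. Then $X_n$ carries an $\AF_\beta$ gravitational instanton.
\end{theorem}

The metric we obtain is a constant multiple of \eqref{e:metric} below, and \eqref{e:AF} holds with $\gamma=1$. We add four comments.

\medskip

(1). The proof in \cite{LS} is analytic. It solves a singular harmonic map problem for arbitrary rod lengths, and proves regularity of the resulting metric along the axis and at infinity. A degree argument then selects lengths for which all cone angles are $2\pi$. That argument rests on a bubble tree analysis and on the Bishop--Gromov inequality. Our only inputs are the classical reduction of the Ricci-flat equation (Proposition \ref{p:reduction}), the Brouwer degree, and the elementary topology of torus actions.

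\medskip

(2). Later work has approached these spaces through the soliton metrics of Belinski and Zakharov \cite{BZ}. Teo \cite{Teo} found the case $n=3$ in the double Kerr--NUT family. Andersson, Dahl and Nilsson \cite{ADN1} gave a closed formula for toric instantons in terms of Hankel determinants, and Dunajski, Mason and Tod \cite{DMT} gave a twistor construction. Smoothness then becomes an algebraic system, whose solvability is a separate problem. For $X_3$, uniqueness is proved in \cite{ADN2}, where existence is taken from \cite{LS}. Aksteiner \cite{Aks} found a convex potential whose critical points are the smooth metrics, an existence criterion under comparison hypotheses, and certified examples with up to twelve turning points. Apart from \cite{LS}, we know of no unconditional proof covering all $n$ and $\beta$.

\medskip

(3). Several ingredients below are borrowed. The rod vectors, and the idea of using a degree, come from \cite{LS}. We claim no novelty for the local metrics, which are of soliton type. The closest earlier formula is that of \cite{ADN1}, which already has the shape \eqref{e:metric2} with determinants as coefficients; that paper also uses a degree in the soliton parameters, to prescribe rod directions at fixed rod lengths. Cauchy matrices and their low rank commutators are a standard tool in soliton theory, see for instance \cite{NAH}. The contribution of this paper is the form of the equations in Definition \ref{d:balanced}, their deformation, and the a priori bound of Section \ref{s:degeneration}.

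\medskip

(4). For $n\geq3$ the metrics are not Hermitian in either orientation. As explained in \cite{LS}, this follows from the topology and the classification in \cite{Li}. We do not reprove that classification, nor the results of \cite{LS} on harmonic maps of low degree.

\medskip

Here is the strategy. To $n+1$ points on a line, each with a positive weight, we attach a Ricci-flat metric. It is an $\AF_\beta$ instanton on $X_n$ once $2n+1$ rational equations hold. One may picture the points as Taub--NUT and anti-Taub--NUT centres in alternation, as suggested by the splitting of the Kerr metric observed in \cite{LS}. We deform the right hand sides of the equations until the centres are far apart. In the limit the system has exactly one solution, which is nondegenerate. So it suffices to show that no solution escapes during the deformation. There are three dangers.
\begin{itemize}
\item A rod might become too long. A commutator identity prevents this (Lemma \ref{l:upper}).
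\item Some points might collide. This is the main difficulty, and the reason for the bubbling analysis in \cite{LS}. We show that a collision of any number of points, at any relative rates, forces equality in a Cauchy--Schwarz inequality, and that this contradicts the equations (Lemma \ref{l:collision}).
\item A weight might tend to $0$ or $\infty$. This is excluded because the monic factors of a bounded monic polynomial are bounded (Lemma \ref{l:weights}).
\end{itemize}

Section \ref{s:local} constructs the local metrics, and Section \ref{s:rods} turns solutions of the equations into instantons. Section \ref{s:degeneration} proves the a priori bound, and Section \ref{s:proof} completes the proof. Section \ref{s:discussion} contains some closing comments.

\medskip

{\bf Notations and Conventions}
\begin{itemize}
\item $\dH=\{\xi=z+\ii\rho:\rho\geq0\}$ has interior $\dH^\circ$ and polar coordinates $\xi=re^{\ii\theta}$. We write $\p=\p/\p\xi$, $\pb=\p/\p\bar\xi$ and $\delta=\xi-\bar\xi=2\ii\rho$.
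\item $n\geq1$ is fixed and $N=n+1$. For $1\le k\le N$ we put $e_k=(-1)^{k-1}$, and $E=\diag(e_k)$.
\item Vectors are columns, $\top$ is the transpose without conjugation, and $\|\cdot\|$ is the operator norm.
\item For a complex 1-form $\omega$ we write $|\omega|^2=(\re\omega)^2+(\im\omega)^2$.
\end{itemize}

\section{Local theory}\label{s:local}

\subsection{Dimension reduction}
We use the following classical fact; see \cite{BZ}, \cite[\S8.1]{BV}, \cite{Har}, and \cite{KL} for the Riemannian signature.

\begin{proposition}\label{p:reduction}
Let $\nu$ be a function on $\dH^\circ$, and let $\Phi$ be a map from $\dH^\circ$ to the positive symmetric $2\times2$ matrices of determinant $1$. Put $J_\rho=\Phi^{-1}\Phi_\rho$ and $J_z=\Phi^{-1}\Phi_z$. The metric $e^{2\nu}(d\rho^2+dz^2)+\rho\Phi$ on $\dH^\circ\times\R^2$ is Ricci-flat if
\[
(\rho J_\rho)_\rho+(\rho J_z)_z=0,\qquad
\nu_z=\frac\rho4\Tr(J_\rho J_z),\qquad
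\nu_\rho=-\frac1{4\rho}+\frac\rho8\Tr(J_\rho^2-J_z^2).
\]
\end{proposition}

Take coordinates $(\phi,t)$ on $\R^2$, and write $\Phi=|dt-h\,d\phi|^2/\im h$ with $\im h=\rho H>0$. Then $\frac12\Tr(\Phi^{-1}d\Phi)^2=|dh|^2/(\im h)^2$. The first equation is the axisymmetric harmonic map equation $h_{\rho\rho}+h_{zz}+h_\rho/\rho=2(h_\rho^2+h_z^2)/(h-\bar h)$. In complex notation, with $h-\bar h=\delta H$, the system reads
\begin{align}
\p\pb h&=\frac{2\,\p h\,\pb h}{\delta H}+\frac{\p h-\pb h}{2\delta},\label{e:E1}\\
4\,\p\nu&=-\frac1\delta\Big(1+\frac{4\,\p h\,\p\bar h}{H^2}\Big).\label{e:E2}
\end{align}
Real constants may be added to $h$ and to $\nu$.

\subsection{An explicit family of solutions}
By \emph{data} we mean a pair $(y,l)\in\R_+^N\times\R_+^n$ of \emph{weights} and \emph{rod lengths}. The \emph{turning points} are $z_1=0$ and $z_{j+1}=z_j+l_j$. Let $Z=\diag(z_k)$, and let $L$ be the real symmetric $N\times N$ matrix with
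\[
L_{km}=L_{mk}=\frac{y_ky_m}{z_k-z_m}\quad(k\text{ odd},\ m\text{ even}),\qquad L_{km}=0\quad(k-m\text{ even}).
\]
Note that $EL=-LE$. For $\xi\in\dH\setminus\{z_1,\dots,z_N\}$ define
\begin{equation}\label{e:W}
r_k=|\xi-z_k|,\qquad w_k=\frac{e_k(z-z_k)-\ii\rho}{r_k},\qquad D=\diag(w_k),\qquad W=D+L.
\end{equation}
We have $\im(\bar v^\top Wv)=-\rho\sum|v_k|^2/r_k$ for $v\in\C^N$. Hence $W$ is invertible on $\dH^\circ$, and we set
\begin{equation}\label{e:h}
f=W^{-1}y,\qquad h=\ii\rho+y^\top f,\qquad H=1+\sum_k\frac{|f_k|^2}{r_k}.
\end{equation}
Since $y^\top f=\bar f^\top\overline Wf$, we have $\im h=\rho H$, as the notation requires.

The next lemma is used both for the field equations and for the a priori bound.

\begin{lemma}\label{l:product}
Let $w_1,\dots,w_N$ be any complex numbers, and suppose that $(\diag(w_k)+L)f=y$. Put
\[
P(x)=1+\sum_{k\text{ \rm odd}}\frac{y_kf_k}{x-z_k},\qquad
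Q(x)=1-\sum_{k\text{ \rm even}}\frac{y_kf_k}{x-z_k}.
\]
Then
\begin{equation}\label{e:rows}
w_kf_k=y_kQ(z_k)\quad(k\text{ odd}),\qquad w_kf_k=y_kP(z_k)\quad(k\text{ even}).
\end{equation}
If $\tilde w,\tilde f,\tilde P,\tilde Q$ is a second such collection for the same data, then
\begin{equation}\label{e:product}
P(x)\tilde Q(x)=1+\sum_{k\text{ \rm odd}}\frac{\tilde w_kf_k\tilde f_k}{x-z_k}-\sum_{k\text{ \rm even}}\frac{w_kf_k\tilde f_k}{x-z_k}.
\end{equation}
\end{lemma}

\begin{proof}
The equations \eqref{e:rows} are the rows of the linear system. The function $P\tilde Q$ equals $1$ at infinity and has at most simple poles, at the $z_k$. Its residues are given by \eqref{e:rows}.
\end{proof}

\begin{proposition}\label{p:ricci}
For all data, $h$ and $\nu=\frac12\log(H|\det W|^2)$ satisfy \eqref{e:E1} and \eqref{e:E2}.
\end{proposition}

\begin{proof}
Let $P,Q$ be the rational functions attached to $(w,f)$, and $P^*,Q^*$ those attached to $(\bar w,\bar f)$. Thus $P^*(x)=\overline{P(\bar x)}$, and likewise for $Q^*$. When no argument is shown, these functions and their $x$-derivatives are evaluated at $x=\xi$.

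From \eqref{e:W} and \eqref{e:h} we get
\[
\p w_k=-\frac{e_kw_k}{2(\xi-z_k)},\qquad \pb w_k=\frac{e_kw_k}{2(\bar\xi-z_k)},\qquad dh=\ii\,d\rho-\sum_kf_k^2\,dw_k.
\]
So \eqref{e:product} with $\tilde w=w$ gives
\begin{equation}\label{e:dh}
2\p h=PQ,\qquad 2\pb h=-P(\bar\xi)Q(\bar\xi),\qquad 2\p\bar h=-P^*Q^*.
\end{equation}
With $\tilde w=\bar w$ it gives $P(x)Q^*(x)=1+\sum_k\frac{|f_k|^2}{r_k}\,\frac{\xi-z_k}{x-z_k}$. This formula and its conjugate show that
\begin{equation}\label{e:H}
PQ^*=P^*(\bar\xi)Q(\bar\xi)=H,\qquad \delta\,(PQ^*)'=P^*Q-H.
\end{equation}
In particular $P$ and $Q^*$ are nonzero.

Put $R_\pm=\frac12(1\pm E)(\xi-Z)^{-1}$ and $\eta_\pm=R_\pm y$, so that $P=1+\eta_+^\top f$ and $Q=1-\eta_-^\top f$. Comparing entries, we find $R_+L-LR_-=\eta_+\eta_-^\top$, as well as
\[
2\p W=DR_--R_+D,\qquad -2\p\overline W=\overline DR_--R_+\overline D,\qquad (W-\overline W)/\delta=DR_--R_+\overline D.
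\]
Therefore
\begin{align}
2\p W&=WR_--R_+W+\eta_+\eta_-^\top,\label{e:a}\\
-2\p\overline W&=\overline WR_--R_+\overline W+\eta_+\eta_-^\top,\label{e:b}\\
(W-\overline W)/\delta&=WR_--R_+\overline W+\eta_+\eta_-^\top.\label{e:c}
\end{align}
Multiply \eqref{e:c} by $W^{-1}$ on the left and $\bar f$ on the right. Separately, multiply it by $f^\top$ on the left and $\overline W^{-1}$ on the right. The results are
\begin{equation}\label{e:green}
Q^*\,W^{-1}\eta_+=R_-\bar f+\frac{f-\bar f}\delta,\qquad
P\,\overline W^{-1}\eta_-=R_+f-\frac{f-\bar f}\delta.
\end{equation}

We now prove \eqref{e:E1}. Let $\lambda=Q/(2\delta Q^*)=\p h/(\delta H)$. By \eqref{e:a} we have $2\p f=-R_-f+Q\,W^{-1}\eta_+$, and so \eqref{e:green} yields
\[
\p f_k=\lambda(f_k-\bar f_k)\quad(k\text{ odd}),\qquad
\p f_k=-\frac{f_k}{2(\xi-z_k)}+\lambda\Big(f_k-\frac{\bar\xi-z_k}{\xi-z_k}\bar f_k\Big)\quad(k\text{ even}).
\]
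Multiplying by $e_ky_k/(\bar\xi-z_k)$ and summing over each parity, we obtain
\begin{align*}
\p\big[P(\bar\xi)\big]&=\lambda\big(P(\bar\xi)-P^*(\bar\xi)\big),\\
\p\big[Q(\bar\xi)\big]&=\frac{Q-Q(\bar\xi)}{2\delta}+\lambda\big(Q(\bar\xi)-Q^*\big)=\Big(\lambda-\frac1{2\delta}\Big)Q(\bar\xi).
\end{align*}
By \eqref{e:dh} and \eqref{e:H} this gives $\p\pb h=(2\lambda-\frac1{2\delta})\pb h+\frac12\lambda H$, which is \eqref{e:E1}.

For \eqref{e:E2}, take traces in \eqref{e:a} and \eqref{e:b} against $W^{-1}$ and $\overline W^{-1}$, and use \eqref{e:green}:
\begin{align*}
2\p\log|\det W|^2&=\eta_-^\top W^{-1}\eta_+-\eta_+^\top\overline W^{-1}\eta_-
=\frac{(Q^*)'}{Q^*}+\frac{Q^*-Q}{\delta Q^*}+\frac{P'}P+\frac{P-P^*}{\delta P}\\
&=\frac{(PQ^*)'}H-\frac{PQ+P^*Q^*-2H}{\delta H}.
\end{align*}
The last fraction equals $2\p\log H$, by \eqref{e:dh} and $H=(h-\bar h)/\delta$. Hence
\[
4\p\nu=\frac{(PQ^*)'}H=\frac{P^*Q-H}{\delta H}=\frac1\delta\Big(\frac{PQ\cdot P^*Q^*}{H^2}-1\Big),
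\]
and this is \eqref{e:E2} by \eqref{e:dh}.
\end{proof}

\section{Rod structures and toric gravitational instantons}\label{s:rods}

\subsection{Rod structures}
The \emph{rods} are the intervals $I_j=(z_j,z_{j+1})\subset\p\dH$ for $0\le j\le N$, where $z_0=-\infty$ and $z_{N+1}=\infty$. On $I_j$ we have $w_k=e_k$ for $k\le j$ and $w_k=-e_k$ for $k>j$. So $W$ is there the constant real symmetric matrix
\[
W_j=E+L-2E\Pi_j,
\]
where $\Pi_j$ is the projection onto the coordinates $k>j$. Since $EL=-LE$,
\begin{equation}\label{e:WN}
W_N^2=(E-L)^2=1+L^2,\qquad \|W_N^{-1}\|\le1,\qquad W_0=-EW_NE.
\end{equation}
It follows that
\[
K=W_N^{-1}(E-L)=2W_N^{-1}E-1
\]
is an orthogonal matrix. Let $\sigma_j=\det(K_{km})_{k,m>j}$ be its trailing principal minors. Then
\begin{equation}\label{e:sigma}
W_N^{-1}W_j=(1-\Pi_j)-K\Pi_j,\qquad \det W_j=(-1)^{N-j}\sigma_j\det W_N.
\end{equation}
We have $\sigma_N=1$, and $\sigma_0=1$ by \eqref{e:WN}. For $1\le k\le N$ define
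\[
F_k=\frac{\det(W_k\text{ with its $k$-th column replaced by }y)}{\det W_N}.
\]
The quantities $\sigma_j$ and $F_k$ are rational functions of $(y,l)$, and are smooth on $\R_+^N\times\R_+^n$.

\begin{definition}\label{d:balanced}
Let $p,q\in(0,1)$. For $1\le j\le n$ put $s_j=p$ if $j$ is odd and $s_j=q$ if $j$ is even. Put $s_0=s_N=1$. The data $(y,l)$ are \emph{$(p,q)$-balanced} if
\[
\sigma_j=s_j\quad(1\le j\le n),\qquad F_k^2=1\quad(1\le k\le N).
\]
\end{definition}

For balanced data all the $W_j$ are invertible. We write $f^j=W_j^{-1}y$ and $h_j=y^\top f^j$ for the values of $f$ and $h$ on $I_j$. For $a<b$ we have $f^b-f^a=-W_b^{-1}(W_b-W_a)f^a$, and therefore
\begin{equation}\label{e:hab}
h_b-h_a=-2\sum_{a<k\le b}e_kf^a_kf^b_k.
\end{equation}
The matrices $W_{k-1}$ and $W_k$ differ only in the entry $(k,k)$. So Cramer's rule and \eqref{e:sigma} give
\begin{equation}\label{e:cramer}
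s_kf^k_k=-s_{k-1}f^{k-1}_k=\pm F_k\in\{1,-1\}.
\end{equation}

\begin{lemma}\label{l:values}
For $(p,q)$-balanced data and $1\le j\le n$,
\[
h_j-h_0=\begin{cases}\dfrac2p,&j\text{ odd},\\[8pt] -\dfrac{2(1-q)}{pq},&j\text{ even},\end{cases}
\qquad
h_N-h_0=\begin{cases}0,&n\text{ odd},\\[4pt] \dfrac{2(p+q-1)}{pq},&n\text{ even}.\end{cases}
\]
If $p+q\geq1$, then for all $0\le a<b\le N$
\begin{equation}\label{e:detbound}
s_as_b\,|h_b-h_a|\le2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:hab} and \eqref{e:cramer}, $h_k-h_{k-1}=2e_k/(s_{k-1}s_k)$. Summing gives the stated values. They show that, for $p+q\ge1$, the number $\frac12s_as_b|h_b-h_a|$ is one of
\[
0,\qquad1,\qquad\frac{1-q}p,\qquad\frac{1-p}q,\qquad\frac{p+q-1}{pq}=1-\frac{(1-p)(1-q)}{pq},
\]
each of which is at most $1$.
\end{proof}

\subsection{From balanced data to gravitational instantons}
Put $\tau=\det W/\det W_N$. By Propositions \ref{p:reduction} and \ref{p:ricci}, the metric
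\begin{equation}\label{e:metric}
g=H|\tau|^2(d\rho^2+dz^2)+H^{-1}\big|dt-(h-h_0)\,d\phi\big|^2
\end{equation}
on $\dH^\circ\times\R^2$ is Ricci-flat. From now on $e^{2\nu}=H|\tau|^2$.

\begin{proposition}\label{p:instanton}
If the data are $(\beta,1-\beta)$-balanced, then $(4\pi)^{-2}g$ defines an $\AF_\beta$ gravitational instanton on $X_n$, and \eqref{e:AF} holds with $\gamma=1$.
\end{proposition}

\begin{proof}
{\bf Step 1. The manifold.} Define the \emph{rod vectors} $v_j=s_j\big(\p_\phi+(h_j-h_0)\p_t\big)$. By Lemma \ref{l:values} we have $h_N=h_0$ and $v_0=v_N=\p_\phi$, while $v_1,\dots,v_n$ alternate between
\[
v'=\beta\p_\phi+2\p_t\qquad\text{and}\qquad v''=(1-\beta)\p_\phi-2\p_t=v_0-v'.
\]
So each pair $(v_{k-1},v_k)$ is a basis of the lattice $\Lambda=\Z v_0+\Z v'$, and $d\phi\wedge dt$ takes the value $\pm2$ on it. Let $\dT=\R^2/2\pi\Lambda$. Let $M_n$ be obtained from $\dH\times\dT$ by collapsing the circle generated by $v_j$ over the closure of $I_j$, for each $j$.

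This is a smooth manifold, with the following standard charts. On the strip $z_{k-1}<z<z_{k+1}$ write $\xi-z_k=(\mu_1+\ii\mu_2)^2$ with $\mu_1,\mu_2\geq0$. Let $\varphi_1,\varphi_2$ be the angles on $\dT$ with $\p_{\varphi_1}=\pm v_{k-1}$ and $\p_{\varphi_2}=\pm v_k$. The chart is $(\mu_1e^{\ii\varphi_1},\mu_2e^{\ii\varphi_2})\in\C^2$. These $N$ charts cover $M_n$.

\medskip

{\bf Step 2. Smoothness.} With $\omega=\tau\,(dt-(h-h_0)d\phi)$ we have
\begin{equation}\label{e:metric2}
g=e^{2\nu}|d\xi|^2+e^{-2\nu}|\omega|^2.
\end{equation}
By Cramer's rule, the coefficients of $\omega$ are real polynomials in $\ii\rho,w_1,\dots,w_N$, of degree at most one in each $w_m$. On $I_j$, \eqref{e:sigma} gives $\omega=\pm\iota_{v_j}(d\phi\wedge dt)$. In the $k$-th chart we can thus choose the signs of $\varphi_1,\varphi_2$ so that $\omega=2d\varphi_1$ on $I_k$ and $\omega=2d\varphi_2$ on $I_{k-1}$.

Let $\omega^\pm$ be the result of replacing $w_k$ by $\pm e_k$ in $\omega$. Since $e_kw_k=(\mu_1-\ii e_k\mu_2)/(\mu_1+\ii e_k\mu_2)$,
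\[
\omega=\frac{\mu_1\omega^++\ii e_k\mu_2\omega^-}{\mu_1+\ii e_k\mu_2}.
\]
Let $\cA$ be the ring of smooth real functions of $(\mu_1^2,\mu_2^2)$ on the strip. We have $z=z_k+\mu_1^2-\mu_2^2$ and $\rho=2\mu_1\mu_2$. So $\ii\rho$ lies in the ideal $\mu_1^2\mu_2^2\cA+\ii\mu_1\mu_2\cA$ of the ring $\cA+\ii\mu_1\mu_2\cA$. For $m\ne k$, the function $w_m$ is congruent modulo this ideal to its constant value on $I_{k-1}\cup I_k$. Hence the coefficients of $\omega^+-2d\varphi_1$ and $\omega^--2d\varphi_2$ lie in the ideal.

Put $\Theta=r_ke^{2\nu}$, and note that $r_k=\mu_1^2+\mu_2^2$. Taking real and imaginary parts of the numerator of $\omega$, we obtain
\begin{equation}\label{e:corner}
\frac g4=\Theta(d\mu_1^2+d\mu_2^2)+\frac{\mu_1^2}\Theta\big(A_1d\varphi_1+\mu_2^2B_1d\varphi_2\big)^2+\frac{\mu_2^2}\Theta\big(A_2d\varphi_2+\mu_1^2B_2d\varphi_1\big)^2,
\end{equation}
where $A_1\in1+\mu_2^2\cA$, $A_2\in1+\mu_1^2\cA$ and $B_1,B_2\in\cA$.

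The area form of $g$ on the torus fibres is $\rho|d\phi\wedge dt|=4\mu_1\mu_2|d\varphi_1\wedge d\varphi_2|$. Comparison with \eqref{e:corner} gives $\Theta=|\Theta_0|$, where $\Theta_0=A_1A_2-\mu_1^2\mu_2^2B_1B_2\in\cA$. At the turning point $\Theta_0=1$. Elsewhere on the strip, rods included, $|\Theta_0|\geq r_k|\tau|^2>0$. So $\Theta=\Theta_0$ is a positive element of $\cA$, with $\Theta-A_1\in\mu_1^2\cA$ and $\Theta-A_2\in\mu_2^2\cA$.

It now follows from \eqref{e:corner} that $\frac14g-\Theta\,g_{\C^2}$ is a quadratic form, with coefficients in $\cA$, in the smooth 1-forms $\mu_1^2d\varphi_1$ and $\mu_2^2d\varphi_2$. So $g$ is smooth on the chart. The volume form of $\frac14g$ is $\Theta$ times the Euclidean one, so $g$ remains positive definite. By continuity it is Ricci-flat on $M_n$.

\medskip

{\bf Step 3. The end.} Fix $r_0>z_N$. Let $\cB$ be the ring of smooth real functions of $(1/r,\cos\theta)$ on the rectangle $[0,1/r_0]\times[-1,1]$. Then $r/r_k\in\cB$ and $w_k\in\cB+\ii\sin\theta\,\cB$. On the side $1/r=0$ we have $W=e^{-\ii\theta E/2}W_Ne^{-\ii\theta E/2}$, so $|\tau|=1$. On the sides $\cos\theta=\pm1$ we have $|\tau|=1$ and $h=h_0$, because $\sigma_0=\sigma_N=1$ and $h_N=h_0$.

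Thus $W$ is invertible on the whole rectangle, and $f_k\in\cB+\ii\sin\theta\,\cB$. Dividing by the defining functions of the sides, we get
\[
H-1\in r^{-1}\cB,\qquad |\tau|^2-1\in r^{-1}\sin^2\theta\,\cB,\qquad A:=\re h-h_0\in\sin^2\theta\,\cB.
\]
Regard $(\rho,\phi,z)$ as cylindrical coordinates on $\R^3$. Then
\[
g=H\big(g_{\R^3}+(|\tau|^2-1)(d\rho^2+dz^2)\big)+H^{-1}(dt-A\,d\phi)^2,
\]
while $\sin\theta\,d\rho=(x_1dx_1+x_2dx_2)/r$ and $\sin^2\theta\,d\phi=(x_1dx_2-x_2dx_1)/r^2$. So each Cartesian component of $g-g_{\R^3}-dt^2$ is $r^{-1}$ times a smooth function on $[0,1/r_0]\times S^2$. Its $k$-th derivatives are therefore $O(r^{-1-k})$.

The region $r>r_0$ in $M_n$ is the quotient of $\{r>r_0\}\times\R\subset\R^3\times\R$ by the map $(\phi,t)\mapsto(\phi+2\pi\beta,t+4\pi)$ generated by $v'$. After scaling lengths by $(4\pi)^{-1}$ this is the end of $Y_\beta$, and \eqref{e:AF} holds with $\gamma=1$. The reflection $x_3\mapsto-x_3$ of $Y_\beta$ commutes with the torus, so the identification can be made orientation preserving for either orientation of $M_n$. The complement of the region is compact, so $g$ is complete. The curvature is $O(r^{-3})$ and the volume growth is cubic, so the curvature is square integrable.

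\medskip

{\bf Step 4. The topology.} The equivariant diffeomorphism type of $M_n$ depends only on the sequence $(v_0,v',v'',v',\dots,v_0)$ of rod vectors, each up to sign; compare \cite{OR}. For $n=1$ the sequence $(v_0,v',v_0)$ describes $S^2\times\R^2=X_1$.

For $n\geq2$, let $M'$ be the manifold described by the sequence with its first $v'$ deleted. At its first fixed point take the complex chart whose two coordinates are rotated positively by $v_0$ and $-v''$. Since $v'=v_0+(-v'')$, the blow-up of $M'$ at the origin of this chart is $M_n$. Orient all these manifolds by $\pm d\rho\wedge dz\wedge d\phi\wedge dt$, with the sign that makes this chart positive. The sign does not depend on $n$, and $M_n\cong M'\#\overline{\CP^2}$.

The automorphism of $\Lambda$ that exchanges $v'$ and $v''$ fixes $v_0$ and has determinant $-1$. It identifies $M'$ with $\overline{M_{n-1}}$, so that
\[
M_n\cong\overline{M_{n-1}}\,\#\,\overline{\CP^2}.
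\]
The manifolds $X_n$ obey the same recursion, since $S^2\times\R^2$ has an orientation reversing diffeomorphism. Hence $M_n\cong X_n$.
\end{proof}

\subsection{Key examples}
For $n\le2$ the equations with $(p,q)=(\beta,1-\beta)$ can be solved by hand. The rod vectors are then those of the Kerr and Chen--Teo instantons. These examples are not used later.

\begin{example}[Two turning points]
Put $\ell=y_1y_2/l_1$. Then $\sigma_1=(1-\ell^2)/(1+\ell^2)$, and $|F_1|,|F_2|$ are $(y_1+\ell y_2)/(1+\ell^2)$ and $(y_2+\ell y_1)/(1+\ell^2)$. The balanced data are
\[
\ell=\sqrt{\frac{1-\beta}{1+\beta}},\qquad y_1=y_2=\frac{1+\ell^2}{1+\ell},\qquad l_1=\frac{y_1^2}\ell.
\]
\end{example}

\begin{example}[Three turning points]
The equations for $\sigma_1,\sigma_2$ give $L_{12}^2=1-\beta$ and $L_{23}^2=\beta$. The equations $|F_k|=1$ are then linear in $y$, and one finds
\[
y_1=\frac1{1+\sqrt{1-\beta}},\qquad y_3=\frac1{1+\sqrt\beta},\qquad y_2=y_1+y_3,\qquad l_1=\frac{y_1y_2}{\sqrt{1-\beta}},\qquad l_2=\frac{y_2y_3}{\sqrt\beta}.
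\]
\end{example}

\section{Degeneration of rod structures}\label{s:degeneration}

Fix $\beta\in(0,1)$. For $0<\ep\le1$ put
\[
p_\ep=1-\ep^2(1-\beta),\qquad q_\ep=1-\ep^2\beta.
\]
Then $(p_1,q_1)=(\beta,1-\beta)$, and $p_\ep+q_\ep\geq1$. Throughout this section the data are $(p_\ep,q_\ep)$-balanced. The letter $C$, the symbol $O(\cdot)$ and the word ``bounded'' refer to constants that depend only on $n$ and $\beta$. Note that $s_j\geq\min(\beta,1-\beta)$, and that $C^{-1}\ep^2\le1-s_j^2\le C\ep^2$ for $1\le j\le n$.

\begin{proposition}\label{p:bound}
For all $\ep\in(0,1]$, all $(p_\ep,q_\ep)$-balanced data satisfy
\[
C^{-1}\le y_k\le C\quad(1\le k\le N),\qquad C^{-1}\le\ep l_j\le C\quad(1\le j\le n).
\]
\end{proposition}

The proposition is the combination of Lemmas \ref{l:upper}--\ref{l:weights}.

\subsection{Uniform control on the axis}

\begin{lemma}\label{l:f}
The vectors $f^0,\dots,f^N$ are bounded.
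\end{lemma}

\begin{proof}
By \eqref{e:sigma}, the matrix $W_N^{-1}W_j$ has entries in $[-1,1]$ and determinant $\pm s_j$. So its inverse is bounded, and $\|W_j^{-1}\|\le C$ by \eqref{e:WN}. The difference $f^k-f^{k-1}$ is $-2e_kf^{k-1}_k$ times the $k$-th column of $W_k^{-1}$, so it is bounded by \eqref{e:cramer}. Hence $f^j_k=f^k_k+O(1)$ for all $j,k$, and $f^k_k$ is bounded by \eqref{e:cramer}.
\end{proof}

\subsection{Turning points far apart}
For $1\le j\le n$ let $K^{(j)}$ be the off-diagonal block $(K_{km})_{k\le j<m}$. For arbitrary data, the last $N-j$ columns of $K$ are orthonormal, so
\begin{equation}\label{e:block}
\sigma_j^2=\det\big(1-K^{(j)\top}K^{(j)}\big).
\end{equation}
The eigenvalues of $K^{(j)\top}K^{(j)}$ lie in $[0,1]$, and thus $\|K^{(j)}\|^2\le1-\sigma_j^2\le N\|K^{(j)}\|^2$. For balanced data this means
\begin{equation}\label{e:blocksize}
C^{-1}\ep\le\|K^{(j)}\|\le C\ep.
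\end{equation}
We also note that $|K_{km}|=2|(W_N^{-1})_{km}|=|K_{mk}|$ for $k\ne m$.

\begin{lemma}\label{l:upper}
We have $\ep l_j\le C$.
\end{lemma}

\begin{proof}
By the definition of $L$, we have $2[Z,W_N]=(Ey)y^\top-y(Ey)^\top$. The vectors $W_N^{-1}y=f^N$ and $W_N^{-1}Ey=-Ef^0$ are bounded by Lemma \ref{l:f}. So $[Z,W_N^{-1}]=-W_N^{-1}[Z,W_N]W_N^{-1}$ is bounded, which gives $|K_{km}|\le C/|z_k-z_m|$ for $k\neq m$. Hence $\|K^{(j)}\|\le C/l_j$, and we conclude by \eqref{e:blocksize}.
\end{proof}

\begin{lemma}\label{l:small}
There is $\ep_0=\ep_0(n,\beta)\in(0,1)$ such that $\frac12\le y_k\le2$ and $\ep l_j\geq C^{-1}$ whenever $\ep\le\ep_0$.
\end{lemma}

\begin{proof}
By \eqref{e:blocksize} the off-diagonal entries of $K$ are $O(\ep)$, so its diagonal entries are $\pm1+O(\ep)$. All the minors $\sigma_0,\dots,\sigma_N$ are positive, so for small $\ep$ all these signs are $+$. Then $K=1+O(\ep)$ and $W_N=2E(1+K)^{-1}=E+O(\ep)$, that is, $L=O(\ep)$. The $k$-th row of $y=W_kf^k$, with Lemma \ref{l:f} and \eqref{e:cramer}, now gives $y_k=|f^k_k|+O(\ep)=1+O(\ep)$. Finally $l_j=y_jy_{j+1}/|L_{j,j+1}|\geq(C\ep)^{-1}$.
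\end{proof}

\subsection{Turning points coming together}
It remains to treat $\ep\geq\ep_0$. In this range the turning points are bounded, by Lemma \ref{l:upper}. Let $P_j,Q_j$ be the rational functions that Lemma \ref{l:product} attaches to $W_j$ and $f^j$. By \eqref{e:product} and Lemma \ref{l:f}, \emph{every product $P_aQ_b$ has bounded residues}, even though we do not yet control the weights.

\begin{lemma}\label{l:collision}
For $\ep\geq\ep_0$ we have $l_j\geq C^{-1}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of balanced data, with $\ep\in[\ep_0,1]$, along which some $l_j$ tends to $0$. Pass to a subsequence along which all $z_k$, $s_j$ and $f^j$ converge, and denote the limits by the same letters. There are $\zeta\in\R$ and indices $a,b$ with $b\geq a+2$ such that $z_k=\zeta$ exactly for $a<k\le b$. All sums below run over this range of $k$. Put $S=\sum e_kf^a_kf^b_k$.

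By \eqref{e:product}, the four products below converge, away from the limit points $z_k$, to rational functions with at most simple poles. For $a<k\le b$ we have $w_k=-e_k$ on $I_a$ and $w_k=e_k$ on $I_b$. So the residues of the limits at $\zeta$ are
\[
P_aQ_a:\ -\sum(f^a_k)^2,\qquad P_bQ_b:\ \sum(f^b_k)^2,\qquad P_aQ_b:\ S,\qquad P_bQ_a:\ -S.
\]
The identity $(P_aQ_a)(P_bQ_b)=(P_aQ_b)(P_bQ_a)$ passes to the limit. Comparing the coefficients of $(x-\zeta)^{-2}$, we get
\[
\Big(\sum e_kf^a_kf^b_k\Big)^2=\sum(f^a_k)^2\cdot\sum(f^b_k)^2.
\]
This is the equality case of the Cauchy--Schwarz inequality. Since $f^a_{a+1}\ne0$ by \eqref{e:cramer}, there is $\kappa\geq0$ with $|f^b_k|=\kappa|f^a_k|$ for all $a<k\le b$. The indices $a+1$ and $b$ are distinct, so
\[
|S|=\kappa\sum(f^a_k)^2\geq2\kappa\,|f^a_{a+1}|\,|f^a_b|=2\,|f^a_{a+1}|\,|f^b_b|=\frac2{s_as_b},
\]
again by \eqref{e:cramer}. But \eqref{e:hab} and \eqref{e:detbound} give $|S|\le1/(s_as_b)$, a contradiction.
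\end{proof}

\begin{lemma}\label{l:weights}
For $\ep\geq\ep_0$ we have $C^{-1}\le y_k\le C$.
\end{lemma}

\begin{proof}
Consider the monic polynomials
\[
P_k(x)\prod_{m\text{ odd}}(x-z_m)\qquad\text{and}\qquad Q_k(x)\prod_{m\text{ even}}(x-z_m).
\]
Their product has bounded coefficients, because $P_kQ_k$ has bounded poles and residues. So its roots are bounded, and both factors have bounded coefficients. By Lemma \ref{l:collision} the $z_m$ are uniformly separated. Hence, for odd $k$, the residue $y_kf^k_k$ of $P_k$ at $z_k$ is bounded. So is the value $Q_k(z_k)$, which equals $f^k_k/y_k$ by \eqref{e:rows}. Since $|f^k_k|=1/s_k\geq1$, both $y_k$ and $1/y_k$ are bounded. For even $k$, exchange the roles of $P_k$ and $Q_k$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

By Proposition \ref{p:instanton}, Theorem \ref{t:main} follows from the next statement.

\begin{theorem}\label{t:balanced}
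For every $n\geq1$ and $\beta\in(0,1)$ there exist $(\beta,1-\beta)$-balanced data.
\end{theorem}

\begin{proof}
Put $c_j=1-\beta$ for odd $j$ and $c_j=\beta$ for even $j$. For $0<\ep\le1$ define $\cF_\ep:\R_+^N\times\R_+^n\to\R^N\times\R^n$ by
\[
\cF_\ep(y,l)=\Big(\big(F_k(y,l/\ep)^2-1\big)_{k=1}^N,\ \Big(\frac{1-\sigma_j(y,l/\ep)}{\ep^2}-c_j\Big)_{j=1}^n\Big).
\]
Then $\cF_\ep(y,l)=0$ exactly when $(y,l/\ep)$ is $(p_\ep,q_\ep)$-balanced.

Replacing $l$ by $l/\ep$ replaces $L$ by $\ep L$. So, locally uniformly in $(y,l)$ as $\ep\to0$, we have $F_k=\pm y_k+O(\ep)$ and $K=1-2\ep EL+O(\ep^2)$. By \eqref{e:block},
\[
\sigma_j=1-2\ep^2\sum_{k\le j<m}L_{km}^2+O(\ep^3).
\]
Thus $\cF_\ep$ extends to a continuous homotopy for $\ep\in[0,1]$, with
\[
\cF_0(y,l)=\Big(\big(y_k^2-1\big)_{k=1}^N,\ \Big(\sum_{\substack{k\le j<m\\ m-k\text{ odd}}}\frac{2y_k^2y_m^2}{(z_m-z_k)^2}-c_j\Big)_{j=1}^n\Big).
\]

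At a zero of $\cF_0$ all the $y_k$ equal $1$. For such $y$, the last $n$ components are $-\p U/\p l_j$, where
\[
U(l)=\sum_{\substack{k<m\\ m-k\text{ odd}}}\frac2{l_k+\dots+l_{m-1}}+\sum_{j=1}^nc_jl_j.
\]
Every term of $U$ is positive and convex on $\R_+^n$, and the terms include $2/l_j$ and $c_jl_j$ for each $j$. So $U$ is proper and has positive definite Hessian. It therefore has exactly one critical point. Hence $\cF_0$ has exactly one zero, where its Jacobian is block triangular and invertible.

Let $\Omega=(C_1^{-1},C_1)^{2n+1}$, where $C_1$ exceeds the constant of Proposition \ref{p:bound} and is so large that $\Omega$ contains this zero. No $\cF_\ep$ with $0\le\ep\le1$ vanishes on $\p\Omega$. By the homotopy invariance of the Brouwer degree \cite[Chapter 1]{Dei},
\[
\deg(\cF_1,\Omega,0)=\deg(\cF_0,\Omega,0)=\pm1.
\]
So $\cF_1$ has a zero.
\end{proof}

\section{Discussion}\label{s:discussion}

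\subsection{Explicit description}
The conditions on $(\beta,1-\beta)$-balanced data are polynomial equations and inequalities with coefficients in $\mathbb Q(\beta)$. Such a system, if solvable over $\R$, is solvable over the real closure of $\mathbb Q(\beta)$. So for algebraic $\beta$ the weights and rod lengths in \eqref{e:metric} can be chosen to be algebraic numbers.

\subsection{Uniqueness}
Li and Sun conjecture that the rod lengths of their instantons are determined by $n$ and $\beta$; for $n=3$ this is proved in \cite{ADN2}. Our argument computes a degree and does not decide uniqueness. By Proposition \ref{p:bound}, a positive answer to the following question would make the number of zeros of $\cF_\ep$ independent of $\ep$, and so would show that the balanced data are unique.

\begin{question}
Is the Jacobian of $\cF_\ep$ invertible at each of its zeros, for every $\ep\in(0,1]$?
\end{question}

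\end{document}
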